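\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:main2}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hR}{h^{\mathrm{Rok}}}
\newcommand{\hsup}{h^{\mathrm{Rok}}_{\sup}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Post-surjective codes and Rokhlin entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countably infinite group is dual surjunctive exactly when the Rokhlin entropy of each of its Bernoulli shifts equals the entropy of the base. It follows that every dual surjunctive group is surjunctive. Over a countable group which is not dual surjunctive, every full shift with a large enough alphabet factors onto every full shift by an open post-surjective code.
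\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Let $G$ be a group and let $A$ and $B$ be finite alphabets. When $G$ is amenable, a comparison of entropies shows that the full shift $A^G$ can factor onto $B^G$ only if $|A|\ge|B|$. This fails over the free group of rank two, where the $2$-shift factors onto the $4$-shift \cite{OW}. One may ask which lifting property of a factor code restores the inequality, and over which groups.

Over $\Z$, Boyle and Tuncel \cite{BoyT} introduced right continuing codes, which lift left asymptotic pairs, and Jung \cite{Jung} constructed codes which are continuing on both sides. A property of the same kind which makes sense over any group is due to Capobianco, Kari and Taati \cite{CKT}. Two configurations are \emph{asymptotic} if they differ at finitely many sites. A code $\phi:A^G\to B^G$ is \emph{post-surjective} if every configuration asymptotic to $\phi(x)$ is the image of a configuration asymptotic to $x$. It is \emph{pre-injective} if distinct asymptotic configurations have distinct images. The group $G$ is \emph{dual surjunctive} if every post-surjective code from a full shift over $G$ to itself is pre-injective. The notion is modelled on that of Gottschalk \cite{Got}, who calls $G$ \emph{surjunctive} if every injective code from a full shift over $G$ to itself is onto.

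Sofic groups have both properties \cite{Gro,Wei,CKT}. For linear codes, duality exchanges injectivity and post-surjectivity \cite{Bar}, and Doucha and Gismatullin \cite{DG} showed that dual surjunctive groups satisfy Kaplansky's direct finiteness conjecture in positive characteristic. The counterexample to that conjecture in the recent preprint \cite{OAI} is therefore neither surjunctive nor dual surjunctive. The two classes of groups share many closure properties \cite{DG,Phu}. These have been proved separately for each class, and to our knowledge it has remained open whether either class contains the other.

A third property comes from ergodic theory. Seward \cite{Sew} studied the groups over which the Rokhlin entropy of every Bernoulli shift equals the Shannon entropy of its base. They include the countably infinite sofic groups, and he proved that they are surjunctive. We know of no earlier result which derives this property from a property of codes. Our main theorem identifies it with dual surjunctivity.

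\begin{thmA}
For a countably infinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is dual surjunctive.
\item If there is a post-surjective code from $A^G$ to $B^G$, then $|A|\ge|B|$.
\item $G$ has no compression, in the sense of Definition \ref{def:compression}.
\item The Rokhlin entropy of every Bernoulli shift over $G$ equals the Shannon entropy of its base.
\end{enumerate}
\end{thmA}

As a corollary, \emph{every dual surjunctive group is surjunctive} (Corollary \ref{cor:surj}). We do not decide the converse. When the conditions of the theorem fail, the size of the target alphabet is no obstruction at all. Here $\hsup(G)$ is the supremum of the finite Rokhlin entropies of free ergodic actions of $G$.

\begin{thmB}
Let $G$ be a countably infinite group which is not dual surjunctive. Then for every sufficiently large alphabet $A$ and every alphabet $B$, there is an open post-surjective factor code from $A^G$ onto $B^G$. Any alphabet $A$ with this property satisfies $\log|A|>\hsup(G)$.
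\end{thmB}

The main construction adapts the method of \cite[\S4]{Jung}, which builds on \cite{BoyT}. There a point is cut into low-stretches, on which lifting is possible, and high-stretches, which are arbitrary. A surplus of entropy pays for transitions between the two, so that any point can be steered into a low-stretch without disturbing its image. Over a nonamenable group, the transition zone around a finite set is comparable in size to the set itself, so its cost cannot be neglected. We therefore use many tracks and let them make their transitions one after another, each borrowing the same spare register. The surplus grows linearly with the number of tracks, while the cost of the transitions grows logarithmically.

In \S\ref{sec:prop} we show that a post-surjective code which is not pre-injective bounds Rokhlin entropy from above. In \S\ref{sec:comp} we turn a generating partition of small entropy, which compresses almost every configuration, into a local rule which compresses every configuration with the help of a coloring. The construction just described is in \S\ref{sec:exist}, and the main theorems are proved in \S\ref{sec:main}.

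\medskip
We now fix notation. Except in Corollary \ref{cor:surj}, $G$ is countable. Its elements are called \emph{sites}, and its identity is $1$. Alphabets are finite and nonempty, and logarithms are natural. The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{code}, or cellular automaton, is a continuous equivariant map $\phi:A^G\to B^G$. Equivalently, there is a finite \emph{memory set} $F\ni1$ such that $\phi(x)(g)$ is a fixed function of $(x(gk))_{k\in F}$. We identify $(A\times B)^G$ with $A^G\times B^G$.

Let $K\ni 1$ be a finite symmetric subset of $G$ and let $c:G\to\{1,\dots,|K|\}$. A site $g$ is \emph{proper} in $c$ if $c(gk)\ne c(g)$ for all $k\in K\setminus\{1\}$. If all sites are proper, $c$ is a \emph{$K$-coloring}. For each $g$ there is a color which is not used on $gK\setminus\{g\}$. Hence if all sites of a set $U$ are proper in $c$, then $c|_U$ extends greedily to a $K$-coloring.

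The \emph{Rokhlin entropy} $\hR(X)$ of an ergodic probability-preserving action of $G$ on $X$ is the infimum of the Shannon entropies $H(\alpha)$ of its countable generating partitions. A full shift carries the uniform product measure unless another is specified. We use the following results.

\begin{thm}[\cite{Sew}]\label{thm:Seward}
Let $G$ be countably infinite.
\begin{enumerate}
\item If $H(\lambda)<\infty$, then $\hR(L^G,\lambda^G)=\min\{H(\lambda),\hsup(G)\}$.
\item We have $\hsup(G)=\infty$ if and only if $\hR(L^G,\lambda^G)=H(\lambda)$ for every standard probability space $(L,\lambda)$. In this case $G$ is surjunctive.
\item Let $\alpha,\beta$ be countable partitions of an ergodic action $X$ such that $\alpha\vee\beta$ is generating, and let $\cF$ be the invariant $\sigma$-algebra generated by $\beta$. Then $\hR(X)\le H(\beta)+H(\alpha\mid\cF)$.
\end{enumerate}
\end{thm}

Part (3) is a special case of the sub-additivity property in \cite[\S2]{Sew}.

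\begin{thm}[\cite{KST}]\label{thm:KST}
A Borel graph of maximum degree at most $d$ on a standard Borel space has a proper Borel coloring with $d+1$ colors.
\end{thm}

\section{Properties of post-surjective codes}\label{sec:prop}

The first lemma is due to Capobianco, Kari and Taati \cite{CKT} when $A=B$. The proof does not use this assumption.

\begin{lem}\label{lem:uniform}
Let $\phi:A^G\to B^G$ be post-surjective. There is a finite set $T\ni1$ with the following property. If $y$ agrees with $\phi(x)$ off a site $g$, then $y=\phi(x')$ for some $x'$ which agrees with $x$ off $gT$.
\end{lem}
\begin{proof}
Let $F$ be a memory set. By equivariance we may take $g=1$. For a fixed $x$ there are only $|B|$ choices of $y$, so some finite set $T_x\ni1$ works for $x$. A window $kF$ which meets $T_x$ lies in $T_xF^{-1}F$. Thus the same replacements on $T_x$ work for every configuration which agrees with $x$ on $T_xF^{-1}F$. By compactness, a finite union of the sets $T_x$ works for all configurations.
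\end{proof}

\begin{lem}\label{lem:open}
A post-surjective code is onto and open. Compositions and products of post-surjective codes are post-surjective, and so is the $1$-block code given by a surjection of alphabets.
\end{lem}
\begin{proof}
Given $x$ and $y$, let $\Delta$ be the set of sites where $\phi(x)$ and $y$ differ. Apply Lemma \ref{lem:uniform} to the sites of $\Delta$ one at a time and take a limit point. This gives $x'$ with $\phi(x')=y$ and $x'=x$ off $\Delta T$. So $\phi$ is onto. If $y$ agrees with $\phi(x)$ on $UT^{-1}$ for a finite set $U$, then $x'$ agrees with $x$ on $U$. So $\phi$ is open. The other statements follow from the definition.
\end{proof}

The next result is the counterpart of Seward's theorem on surjunctivity. As in his argument, a pattern which can be avoided saves entropy.

\begin{prop}\label{prop:obstruction}
Let $G$ be countably infinite. If some code $\phi:A^G\to A^G$ is post-surjective but not pre-injective, then $\hsup(G)<\log|A|$.
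\end{prop}
\begin{proof}
Let $F$ be a memory set and let $T$ be as in Lemma \ref{lem:uniform}. Take distinct asymptotic $x_1,x_2$ with the same image. After a translation, the set $\Delta$ where they differ contains $1$. Put $P=\Delta F^{-1}F$, $p=x_1|_P$ and $p'=x_2|_P$. Suppose that a configuration shows $p$ on each member of a family of disjoint translates $gP$. Replacing $p$ by $p'$ on all of them does not change its image, since a window $kF$ containing a changed site lies in one of these translates.

Let $U=TF^{-1}F$ and $K=UU^{-1}\cup PP^{-1}$. As $g$ runs over one color class of a $K$-coloring, the sets $gU$ are pairwise disjoint, and so are the sets $gP$. Put
\[
\eta=\frac1{|K|}\log\frac{|A|^{|P|}}{|A|^{|P|}-1}>0,
\]
and let $Z=(\{0,1\}^G,\nu^G)$ with $0<H(\nu)<\eta$. The action on $Z$ is free on an invariant conull Borel set. Theorem \ref{thm:KST} gives a Borel map $\chi$ on this set such that $c_z(g)=\chi(g^{-1}z)$ defines a $K$-coloring $c_z$.

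For $(z,y)\in Z\times A^G$ we construct a preimage of $y$. Let $x^0$ be a fixed constant configuration. Given $x^{j-1}$ and a site $g$ of color $j$ in $c_z$, consider the patterns in $A^T$ whose substitution on $gT$ makes the image equal to $y(g)$ at $g$ and leaves the image unchanged elsewhere. There is at least one, and we choose the first in a fixed ordering of $A^T$. Obtain $x^j$ by making these substitutions at all sites of color $j$ simultaneously. A window $kF$ meeting $gT$ lies in $gU$, so it meets at most one of the modified sets. Therefore $\phi(x^j)$ equals $y$ at the sites of color $j$ and equals $\phi(x^{j-1})$ elsewhere. Hence $\phi(x^{|K|})=y$.

Choose a color $j_0$ with $\delta=\nu^G(\chi=j_0)\ge1/|K|$, and let $M_z=c_z^{-1}(j_0)$. In $x^{|K|}$, replace $p$ by $p'$ on every $gP$ with $g\in M_z$ where $p$ occurs. The result $x=x(z,y)$ is a measurable equivariant function of $(z,y)$. It satisfies $\phi(x)=y$, and it does not show $p$ on $gP$ for any $g\in M_z$.

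Let $\alpha$ be the partition of $Z\times A^G$ which records $x|_P$ if $1\in M_z$, records $x(1)$ if $1\notin M_zP$, and records a blank otherwise. Let $\beta$ record $z(1)$. The translates of $\alpha\vee\beta$ determine $z$ and $x$, hence $y$, so $\alpha\vee\beta$ is generating. The event $1\in M_zP$ has probability $|P|\delta$. With $\cF$ the $\sigma$-algebra of $Z$, we get
\[
H(\alpha\mid\cF)\le\delta\log\bigl(|A|^{|P|}-1\bigr)+(1-|P|\delta)\log|A|\le\log|A|-\eta .
\]
By Theorem \ref{thm:Seward} (3), $\hR(Z\times A^G)<\log|A|$. But $Z\times A^G$ is a Bernoulli shift whose base has finite entropy greater than $\log|A|$. The result follows from Theorem \ref{thm:Seward} (1).
\end{proof}

\section{Compression along colorings}\label{sec:comp}

A full shift never embeds in a full shift with a smaller alphabet, because it has too many fixed points. In the following definition a coloring is supplied to break the symmetry.

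\begin{defn}\label{def:compression}
A \emph{compression} over $G$ consists of alphabets $A,B$ with $|A|<|B|$, a finite symmetric set $K\ni1$, and codes
\[
E:C^G\times B^G\to A^G,\qquad D:A^G\to B^G,\qquad C=\{1,\dots,|K|\},
\]
such that $D(E(c,y))=y$ for every $K$-coloring $c$ and every $y\in B^G$.
\end{defn}

We will obtain a compression from any drop in Rokhlin entropy. The first step is a routine approximation. Let $\Lambda=\Z/q\Z$.

\begin{lem}\label{lem:lossless}
Suppose that $\hR(\Lambda^G)<\log q$. Then there are an alphabet $W$ and codes $\psi:\Lambda^G\to W^G$ and $\theta:W^G\to\Lambda^G$ with $\theta\circ\psi=\mathrm{id}$, such that the distribution $p$ of $\psi(y)(1)$ is strictly positive and $H(p)<\log q$.
\end{lem}
\begin{proof}
Let $\alpha$ be a generating partition with $H(\alpha)<\log q$, and let $0<\epsilon<1/4$. There are a finite partition coarser than $\alpha$, given by a map $f:\Lambda^G\to V$, and a finite set $F_0$, such that some function of $(f(k^{-1}y))_{k\in F_0}$ equals $y(1)$ with probability greater than $1-\epsilon$. Clopen sets are dense in the measure algebra. So we may replace $f$ by a continuous map, keeping this probability above $1-2\epsilon$ and the entropy of $f$ below $H(\alpha)+\epsilon$.

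We then have a code $\psi_0(y)(g)=f(g^{-1}y)$ and a code $\theta_0:V^G\to\Lambda^G$ such that $r(y)=y-\theta_0(\psi_0(y))$ vanishes at $1$ with probability greater than $1-2\epsilon$. Define
\[
\psi(y)=(\psi_0(y),r(y)),\qquad\theta(v,r)=\theta_0(v)+r .
\]
Then $\theta\circ\psi=\mathrm{id}$, and
\[
H(p)\le H(\alpha)+\epsilon+H(2\epsilon,1-2\epsilon)+2\epsilon\log q,
\]
which is less than $\log q$ for small $\epsilon$. Let $W\subset V\times\Lambda$ be the set of symbols which occur in the image of $\psi$. Each has positive probability, since $\psi$ is continuous and the measure has full support.
\end{proof}

The next lemma is a form of Bernshteyn's continuous Local Lemma \cite[Theorem 1.6]{Ber}. We include the proof by conditional probabilities, since we need the conclusion in terms of codes.

\begin{lem}\label{lem:LLL}
Let $B,R$ be alphabets, $F\ni1$ a finite subset of $G$, $K=F^{-1}F$ and $C=\{1,\dots,|K|\}$. Let $\cH\subset B^F\times R^F$. Suppose that for every $\omega\in B^F$, a uniformly random $\rho\in R^F$ satisfies $(\omega,\rho)\in\cH$ with probability less than $|F|^{-|F|}$. Then there is a code $\kappa:C^G\times B^G\to R^G$ such that
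\[
\bigl((g^{-1}y)|_F,\ (g^{-1}\kappa(c,y))|_F\bigr)\notin\cH
\]
for every $K$-coloring $c$, every $y\in B^G$ and every $g\in G$.
\end{lem}
\begin{proof}
Fix $c$ and $y$. We choose the values of $\kappa=\kappa(c,y)$ in $|K|$ rounds, treating the sites of color $j$ in round $j$. Let $\pi_j(g)$ be the probability that the displayed condition fails at $g$ when the values not chosen in the first $j$ rounds are independent and uniform. Thus $\pi_0(g)<|F|^{-|F|}$.

Let $k$ have color $j$. The windows containing $k$ are the sets $gF$ with $g\in kF^{-1}$, and none of them contains another site of color $j$. For such $g$, the average of $\pi_j(g)$ over the possible values of $\kappa(k)$ is $\pi_{j-1}(g)$. So some value of $\kappa(k)$ gives
\[
\sum_{g\in kF^{-1},\ \pi_{j-1}(g)>0}\frac{\pi_j(g)}{\pi_{j-1}(g)}\le|F| .
\]
Choose the first such value in a fixed ordering of $R$. Then $\pi_j(g)\le|F|\,\pi_{j-1}(g)$ for all $g\in kF^{-1}$, including those with $\pi_{j-1}(g)=0$.

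The probability at a given $g$ can change only in the $|F|$ rounds whose colors occur in $gF$. Hence $\pi_{|K|}(g)<1$. As all values have now been chosen, $\pi_{|K|}(g)=0$.

The choice at $k$ uses only $c$, $y$ and the earlier choices on $kK$. By induction, $\kappa(k)$ is a function of the restriction of $(c,y)$ to $kK^{|K|}$, and this function is the same at every site. Extend it arbitrarily to patterns in which the colors do not come from a $K$-coloring.
\end{proof}

The bound $|F|^{-|F|}$ is far smaller than anything we know about the code $\psi$ of Lemma \ref{lem:lossless}. We reach it by applying $\psi$ to many tracks in parallel, which lowers the probability of failure without enlarging $F$.

\begin{prop}\label{prop:compression}
If $\hR(\Lambda^G)<\log q$ for some $q$, then $G$ has a compression.
\end{prop}
\begin{proof}
Take $\psi,\theta,W,p$ from Lemma \ref{lem:lossless}, and let $F$ be a memory set for $\psi$. Put $\ell(w)=-\log p(w)$ for $w\in W$, and $M=\max\ell$. Choose $\gamma$ with $H(p)<\gamma<\log q$, and then positive integers $s,n$ with
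\[
\frac{M^2}{s(\gamma-H(p))^2}<|F|^{-|F|},\qquad n(\log q-\gamma)>\log q .
\]
Let
\[
W_\gamma=\Bigl\{(w_{jl})\in W^{s\times n}:\ \sum_{j,l}\ell(w_{jl})\le sn\gamma\Bigr\}.
\]
This set is nonempty because $\min\ell\le H(p)$. Each of its elements has probability at least $e^{-sn\gamma}$ under the product of copies of $p$, so $|W_\gamma|\le e^{sn\gamma}$. Define
\[
B=\Lambda^{s\times n},\qquad R=\Lambda^s,\qquad A=R\times W_\gamma .
\]
Then $|A|\le q^se^{sn\gamma}<q^{sn}=|B|$.

For $y=(y_{jl})\in B^G$ and $\kappa=(\kappa_j)\in R^G$, let
\[
w(y,\kappa)=\bigl(\psi(y_{jl}+\kappa_j)\bigr)_{j,l}\in(W^{s\times n})^G .
\]
The symbol $w(y,\kappa)(1)$ depends only on the restrictions of $y$ and $\kappa$ to $F$. Let $\cH$ be the set of pairs of restrictions for which it is not in $W_\gamma$. Fix $y$ and let $\kappa$ be uniformly random. Each $y_{jl}+\kappa_j$ is uniformly distributed. So the variables
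\[
\xi_j=\frac1n\sum_{l=1}^n\ell\bigl(\psi(y_{jl}+\kappa_j)(1)\bigr),\qquad1\le j\le s,
\]
have mean $H(p)$. They are independent and take values in $[0,M]$. By Chebyshev's inequality, their average exceeds $\gamma$ with probability less than $|F|^{-|F|}$. Thus Lemma \ref{lem:LLL} applies, and gives a code $\kappa(c,y)$ such that $w(y,\kappa(c,y))\in W_\gamma^G$ whenever $c$ is a $K$-coloring, where $K=F^{-1}F$.

Writing $\kappa=\kappa(c,y)$, let $E(c,y)(g)=(\kappa(g),w(y,\kappa)(g))$ if this symbol lies in $A$, and let it be a fixed symbol of $A$ otherwise. For $(\kappa,w)\in A^G$, let
\[
D(\kappa,w)=\bigl(\theta(w_{jl})-\kappa_j\bigr)_{j,l}.
\]
Then $D(E(c,y))=y$ for every $K$-coloring $c$ and every $y$.
\end{proof}

\section{Existence Theorem: Codes from a compression}\label{sec:exist}

The decoder $D$ of a compression maps a full shift onto a larger one, and a change in its image is easy to lift near a correct code word. We have no control over $D$ at other configurations, and there is no reason for it to be post-surjective (compare Example \ref{ex:transition}). In this section we supply the missing transitions.

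Two devices in the proof have earlier relatives. Holding data in a spare register while it is recoded is familiar from reversible computation \cite{Ben}, and a configuration serves as a time parameter in the homotopies of Poirier and Salo \cite{PS}.

\begin{thm}\label{thm:exist}
Suppose that $G$ has a compression. Then for every sufficiently large alphabet $A'$ and every alphabet $B'$, there is a post-surjective code from $(A')^G$ to $(B')^G$.
\end{thm}
\begin{proof}
Let $A,B,K,C,E,D$ be as in Definition \ref{def:compression}. In Part I we define a code $\phi$ for each number $m$ of tracks. In Part II we describe three finite modifications of a configuration, and in Part III we combine them to show that $\phi$ is post-surjective. In Part IV we choose $m$ and adjust the alphabets.

\medskip
\noindent\textsf{Part I.}\quad
Let $S$ be a finite symmetric set containing $K$ and memory sets for $E$ and $D$. Sites $g$ and $k$ are \emph{neighbors} if $k\in gS$. Let $\dist(g,k)$ be the least $r\ge0$ with $k\in gS^r$, or $\infty$ if there is none. For any $c\in C^G$, $y\in B^G$ and $a\in A^G$, we have
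\begin{equation}\label{eq:local}
\left.\begin{array}{l}
\text{all sites of $gS^2$ are proper in $c$}\\
\text{and $a=E(c,y)$ on $gS$}
\end{array}\right\}
\ \Longrightarrow\ D(a)(g)=y(g).
\end{equation}
Indeed, $c|_{gS^2}$ extends to a $K$-coloring $c'$, and $a=E(c',y)$ on $gS$.

Fix $m\ge1$. Put $N=3m+3$ and
\[
\Sigma=C\times\{0,1,\dots,N\}\times B\times A^m .
\]
Write a point of $\Sigma^G$ as $x=(c,t,b,a_1,\dots,a_m)$. We call $t$ the \emph{clock}, $b$ the \emph{register} and $a_1,\dots,a_m$ the \emph{tracks}. For $1\le i\le m$, let $I_i=\{3i-1,3i,3i+1\}$. These intervals are disjoint. The \emph{reading} $y_i\in B^G$ of track $i$ is
\[
y_i(g)=\begin{cases}b(g)&\text{if }t(g)\in I_i,\\ D(a_i)(g)&\text{otherwise.}\end{cases}
\]
So the register at $g$ stands in for at most one track. The readings do not depend on $c$.

Let $f_x(g)$ be the largest integer $n\ge0$ such that
\begin{enumerate}
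\item[(a)] $n\le t(g)$,
\item[(b)] if $n\ge1$, then $g$ is proper in $c$, and
\item[(c)] $a_i(g)=E(c,y_i)(g)$ for every $1\le i\le m$ with $3i\le n$.
\end{enumerate}
These conditions hold precisely for $0\le n\le f_x(g)$. A function $u:G\to\{0,\dots,N\}$ is \emph{admissible} for $x$ if $u\le f_x$ and the values of $u$ at neighbors differ by at most $1$. The largest admissible function is
\[
u_x(g)=\min_{k\in gS^N}\bigl(f_x(k)+\dist(g,k)\bigr),
\]
which we call the \emph{depth}. The map $x\mapsto u_x$ is a code. Sites of depth $N$ play the role of the low-stretches of \cite{Jung}, sites of depth $0$ that of the high-stretches, and the intermediate depths form the transitions.

An \emph{entry} is a pair $(g,i)$ with $g\in G$ and $1\le i\le m$. It is \emph{visible} in $x$ if $u_x(g)\ge3i+3$. Define a code $\phi:\Sigma^G\to(B^m)^G$ by
\[
\phi(x)_i(g)=\begin{cases}y_i(g)&\text{if $(g,i)$ is visible in $x$,}\\ 0&\text{otherwise,}\end{cases}
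\]
where $0$ is a fixed symbol of $B$.

\medskip
\noindent\textsf{Part II.}\quad
In each of the following claims, primes denote the components and readings of $x'$, and components which are not mentioned stay unchanged. The first claim says that a visible entry can be edited freely.

\begin{claim}\label{cl:edit}
Let $(g,i)$ be visible in $x$, and let $e\in B$. There is $x'$ asymptotic to $x$ such that $u_{x'}=u_x$, $\phi(x')_i(g)=e$, and $\phi(x')$ agrees with $\phi(x)$ at all other entries.
\end{claim}

\begin{proof}
Let $\tilde y$ be $y_i$ with its value at $g$ changed to $e$. Set $a_i'=E(c,\tilde y)$ on $gS$ and $a_i'=a_i$ elsewhere.

Since $u_x(g)\ge3i+3$, we have $u_x\ge3i$ on $gS^3$ and $u_x\ge1$ on $gS^4$. Thus $a_i=E(c,y_i)$ on $gS^3$, and all sites of $gS^4$ are proper. As $E(c,\tilde y)=E(c,y_i)$ off $gS$, it follows that $a_i'=E(c,\tilde y)$ on $gS^3$. By \eqref{eq:local}, $D(a_i')=\tilde y$ on $gS^2$. Off $gS^2$ we have $D(a_i')=D(a_i)$. Also $t(g)\ge3i+3$, so the reading at $g$ is not taken from the register. Therefore $y_i'=\tilde y$, and the other readings are unchanged.

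On $gS$, the equation in (c) for track $i$ holds both before and after the change. Off $gS$, neither of its sides changes. Hence $f_{x'}=f_x$ and $u_{x'}=u_x$, and the claim follows.
\end{proof}

Write $x\preceq x'$ if $x$ and $x'$ are asymptotic, $u_x\le u_{x'}$, and $\phi(x')$ agrees with $\phi(x)$ at every entry visible in $x$. This relation is transitive. The second claim sets the clock back to the depth.

\begin{claim}\label{cl:lower}
For every $x$ and every finite $Q\subset G$, there is $x'\succeq x$ with $t'=u_{x'}$ on $Q$.
\end{claim}

\begin{proof}
Let $u=u_x$. For $g\in Q$ set $t'(g)=u(g)$, and if $u(g)\in I_i$ for some $i$, set $b'(g)=y_i(g)$.

A reading $y_i(g)$ can change only if $g\in Q$, $t(g)\in I_i$ and $u(g)\notin I_i$. Since $u\le t$, this forces $u(g)\le3i-2$. Then $(g,i)$ is not visible in $x$. Moreover $u\le3i-1$ on $gS$, so at the sites where this change can affect $E(c,y_i)$, condition (c) with $n$ equal to the value of $u$ asks nothing of track $i$. Hence $u$ is admissible for $x'$, and $x\preceq x'$. On $Q$ we have $u\le u_{x'}\le t'=u$.
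\end{proof}

The third claim advances the clock at a local minimum.

\begin{claim}\label{cl:raise}
Suppose that $t=u_x$ on $gS$, that $n=t(g)<N$, and that $t\ge n$ on $gS$. Then there is $x'\succeq x$, equal to $x$ off $g$, such that $t'(g)=n+1$ and $u_{x'}(g)=n+1$.
\end{claim}

\begin{proof}
On $gS$, the function $t=u_x$ takes only the values $n$ and $n+1$. Let $u'$ be $u_x$ with its value at $g$ raised to $n+1$. The values of $u'$ at neighbors still differ by at most $1$. Set $t'(g)=n+1$. It suffices to modify the other components at $g$ so that all readings are unchanged and conditions (b) and (c) hold for $u'$. For then $u'$ is admissible for $x'$, so $x\preceq x'$ and $n+1\le u_{x'}(g)\le t'(g)$.

\smallskip
\textsf{Case 1:} $n=0$. Let $c'(g)$ be a color not used on $gK\setminus\{g\}$. Then $g$ is proper, and every site which was proper remains so. Neither $0$ nor $1$ lies in an interval $I_i$, so the readings are unchanged. The values $E(c,y_i)$ can change only on $gS$, where $u'\le1$ and (c) is empty.

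\smallskip
\textsf{Case 2:} $n=3i-1$ with $1\le i\le m$. Set $a_i'(g)=E(c,y_i)(g)$. This can change $D(a_i)$ only on $gS$. There both $t$ and $t'$ take values in $\{3i-1,3i\}\subset I_i$, so $y_i$ is read from the register. Thus the readings are unchanged. The one new equation required by (c) holds by construction, and the others are unaffected.

\smallskip
\textsf{Case 3:} $n=3i+1$ with $0\le i\le m$. If $i<m$, the clock at $g$ enters $I_{i+1}$, and we set $b'(g)=y_{i+1}(g)$. This preserves the reading of track $i+1$. If $i\ge1$, the clock leaves $I_i$. In that case $u_x\ge3i$ on $gS^2$, so \eqref{eq:local} gives $D(a_i)(g)=y_i(g)$, and the reading of track $i$ is preserved too. Conditions (b) and (c) ask nothing new.

\smallskip
\textsf{Case 4:} $n=3i$ with $1\le i\le m$, or $n=3m+2$. No further change is needed. The values $n$ and $n+1$ lie in the same interval $I_i$ or both lie in none, and (b) and (c) ask nothing new.
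\end{proof}

\medskip
\noindent\textsf{Part III.}\quad
Let $x\in\Sigma^G$ and $v\in G$. We first find $\bar x\succeq x$ with $u_{\bar x}(v)=N$. By Claim \ref{cl:lower}, we may start from a configuration whose clock equals its depth on $Q=vS^N$.

Suppose that the current configuration has this property and that $t(v)<N$. Starting at $v$, move to a neighbor with a strictly smaller clock value for as long as this is possible. The walk has at most $N-1$ steps. It ends at a site $g$ with $gS\subset Q$, $t(g)<N$ and $t\ge t(g)$ on $gS$. Apply Claim \ref{cl:raise} at $g$. The depth does not decrease anywhere and never exceeds the clock, so the clock still equals the depth on $Q$. The sum of the clock values over $Q$ has increased by $1$. This sum is at most $N|Q|$, so after finitely many repetitions we reach the required $\bar x$.

Now let $z\in(B^m)^G$ agree with $\phi(x)$ off $v$. Since $\bar x$ is asymptotic to $x$, the configurations $\phi(\bar x)$ and $z$ differ at finitely many entries. Each of these entries is visible in $\bar x$. Indeed, all entries at $v$ are visible in $\bar x$. An entry at another site which is not visible in $\bar x$ is not visible in $x$ either, so it has the value $0$ in both $\phi(\bar x)$ and $z$.

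Correct these entries one at a time by Claim \ref{cl:edit}, which preserves the depth. We obtain a preimage of $z$ asymptotic to $x$. By induction on the number of sites at which $z$ differs from $\phi(x)$, the code $\phi$ is post-surjective.

\medskip
\noindent\textsf{Part IV.}\quad
We have $|\Sigma|=|C|\,(3m+4)\,|B|\,|A|^m$ and $|A|<|B|$. Choose $m$ so that $|B|^m\ge2|\Sigma|$. Following $\phi$ by a $1$-block code gives a post-surjective code from $\Sigma^G$ to $\Sigma^G\times\{0,1\}^G$. Applying it repeatedly to the first factor gives a post-surjective code from $\Sigma^G$ to $(\Sigma\times\{0,1\}^k)^G$ for every $k$. If $|A'|\ge|\Sigma|$ and $2^k\ge|B'|$, compose this with $1$-block codes given by surjections $A'\to\Sigma$ and $\Sigma\times\{0,1\}^k\to B'$. By Lemma \ref{lem:open}, the result is post-surjective.
\end{proof}

\section{Dual surjunctivity theorems}\label{sec:main}

We need one more observation.

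\begin{lem}\label{lem:larger}
If there is a post-surjective code $\phi:A^G\to B^G$ with $|A|<|B|$, then some post-surjective code from $A^G$ to itself is not pre-injective.
\end{lem}
\begin{proof}
Let $\pi:B^G\to A^G$ be the $1$-block code of a surjection $B\to A$, and let $e\ne e'$ be symbols with the same image. Then $\pi\circ\phi$ is post-surjective. Since $\phi$ is onto, there is $x$ with $\phi(x)(1)=e$. Change this symbol to $e'$ and lift the result to $x'$ asymptotic to $x$. Then $x'\ne x$ and $\pi(\phi(x'))=\pi(\phi(x))$.
\end{proof}

\begin{thm}\label{thm:main}
For a countably infinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is dual surjunctive.
\item If there is a post-surjective code from $A^G$ to $B^G$, then $|A|\ge|B|$.
\item $G$ has no compression, in the sense of Definition \ref{def:compression}.
\item The Rokhlin entropy of every Bernoulli shift over $G$ equals the Shannon entropy of its base.
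\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:larger} gives (1) $\Rightarrow$ (2), and Theorem \ref{thm:exist} gives (2) $\Rightarrow$ (3). Assume (3). By Proposition \ref{prop:compression}, $\hR((\Z/q\Z)^G)=\log q$ for every $q$. Hence $\hsup(G)=\infty$, and (4) follows from Theorem \ref{thm:Seward} (2). Finally, (4) implies $\hsup(G)=\infty$, so (1) follows from Proposition \ref{prop:obstruction}.
\end{proof}

\begin{thm}\label{thm:main2}
Let $G$ be a countably infinite group which is not dual surjunctive. Then for every sufficiently large alphabet $A$ and every alphabet $B$, there is an open post-surjective factor code from $A^G$ onto $B^G$. Any alphabet $A$ with this property satisfies $\log|A|>\hsup(G)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, $G$ has a compression. The first statement follows from Theorem \ref{thm:exist} and Lemma \ref{lem:open}. The second follows from Lemma \ref{lem:larger} and Proposition \ref{prop:obstruction}.
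\end{proof}

\begin{cor}\label{cor:surj}
Every dual surjunctive group, of any cardinality, is surjunctive.
\end{cor}
\begin{proof}
Let $G$ be dual surjunctive and let $\tau:A^G\to A^G$ be an injective code. Let $G_0$ be the subgroup generated by a memory set, and $\tau_0$ the code on $A^{G_0}$ with the same local rule. Then $\tau$ is a product of copies of $\tau_0$, one for each left coset of $G_0$. So $\tau_0$ is injective, and it suffices to show that it is onto. This is clear if $G_0$ is finite. Otherwise $G_0$ is countably infinite, and it is dual surjunctive because this property passes to subgroups \cite{DG}. Now apply Theorem \ref{thm:main} and Theorem \ref{thm:Seward} (2).
\end{proof}

Information also passes in the other direction. Doucha and Gismatullin \cite{DG} proved that dual surjunctivity is preserved by elementary equivalence, and by semidirect products with a finitely generated residually finite normal factor. Theorem \ref{thm:main} therefore gives the following.

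\begin{cor}
Let $G_0$ be a countably infinite group with $\hsup(G_0)=\infty$. Then $\hsup(G)=\infty$ for every countable group $G$ elementarily equivalent to $G_0$, and for every $G=\Gamma\rtimes G_0$ with $\Gamma$ finitely generated and residually finite.
\end{cor}

\begin{rem}
Two questions remain. The first is whether every surjunctive group is dual surjunctive. By Theorem \ref{thm:main}, this asks whether a compression always yields an injective code from a full shift to itself which is not onto. Our construction does not give one, since it relies on the freedom to change a preimage and insert a coloring. The second is whether the first statement of Theorem \ref{thm:main2} holds for every $A$ with $\log|A|>\hsup(G)$. The alphabets produced by our proof are much larger.
\end{rem}

For linear codes, a left inverse $\theta$ of an injection $\tau$ is automatically post-surjective: if $y$ is asymptotic to $\theta(x)$, then $x+\tau(y-\theta(x))$ is a preimage of $y$ asymptotic to $x$. We close with an example showing that this fails for general codes, even over $\Z$. It explains why Corollary \ref{cor:surj} does not follow by taking a left inverse.

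\begin{exam}\label{ex:transition}
Define $\theta:\{0,1,*\}^\Z\to\{0,1\}^\Z$ by
\[
\theta(x)(n)=\begin{cases}x(n)&\text{if }x(n),x(n+1)\in\{0,1\},\\ 0&\text{if }x(n)=x(n+1)=*,\\ 1&\text{otherwise.}\end{cases}
\]
Then $\theta$ is a left inverse of the inclusion of $\{0,1\}^\Z$, and it sends the constant configuration $*^\infty$ to $0^\infty$. Any other configuration asymptotic to $*^\infty$ passes from $*$ into $\{0,1\}$ and back, so its image contains at least two $1$'s. Hence a configuration with exactly one $1$ has no preimage asymptotic to $*^\infty$, and $\theta$ is not post-surjective.
\end{exam}

\end{document}
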